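# Cubic surfaces and a single Borcherds product

Claude

*Autonomous unpublished manuscript*

MSC: 11F55, 14J10

## 1. Introduction

Allcock, Carlson and Toledo [ACT] identified the compactified moduli space of marked cubic surfaces with the Baily–Borel compactification $X$ of a quotient $\mathcal B_4/\Gamma$ of the complex 4-ball. Allcock and Freitag [AF] found 270 automorphic forms on this ball with known zeros, spanning the irreducible 10-dimensional representation of $W(E_6)$. Their main theorem says that these forms embed $X$ equivariantly in $P^9$, and that the image is the intersection of 270 explicit cubic hypersurfaces, which make up one orbit. We give a new proof of all this, including the existence of the forms (Theorems 4.1, 4.4 and 6.1). Every calculation is done by hand in the text.

The forms all come from one Borcherds product, whose input we write down. We then solve the cubic equations. In suitable coordinates the solutions are
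$$\sqrt{Q(p_i)}\,\det(p_j,p_k)\det(p_l,p_m),\qquad \{i,j,k,l,m\}=\{1,\dots,5\},$$
where $p_1,\dots,p_5\in\mathbb C^2$ and $Q$ is a binary quadratic form. These expressions generate a full ring of invariants, so the intersection of the cubics is irreducible and normal. It therefore suffices to examine the map over a single point. The relation with Cayley's cross-ratios, on which the embedding theorem rests in [AF], is no longer needed. We recover it at the end by a symmetry argument.

The projective model goes back to Coble [Co]. The proof in [AF] uses the additive lift, the obstruction theory for Borcherds products, computer enumerations and Naruki's study [Na] of the cross-ratio variety. For the equations it sketches a computer algebra argument. Yoshida [Yo] obtains the embedding from Naruki's results and the equations by elimination among thirty cubics. The treatments of van Geemen [vG] and of Colombo, van Geemen and Looijenga [CGL] also pass through Naruki's work. Matsumoto and Terasoma [MT] describe the map by theta constants, and a construction by blowing up is sketched in [DGK]. Freitag [Fr] proved that the forms generate the ring of automorphic forms, which also follows from our proof. He proved in addition that the cubics generate the ideal of relations. That statement goes beyond the theorem of [AF], and we do not reprove it.

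Several ideas are borrowed. Crosses, the functions $\varphi_C$, the use of boundary values, Lemma 4.5 and the choice of the point at which to test birationality come from [AF]. Cube roots of restricted products appear in [Bo2] and [AF]. On the 3-ball, [FS] takes such roots for orthogonal triples of mirrors and studies their characters through triflections. Dolgachev, van Geemen and Kondō [DGK] describe a cubic surface with a line by binary forms of degrees five and two, and this suggested our parametrization. The argument with graphs in section 6 is modelled on Kempe's theorem [Ke], [HMSV]. No result of [AF] or [Na] is assumed.

## 2. The lattice and its crosses

Let $\mathcal E=\mathbb Z[\omega]$ with $\omega=e^{2\pi i/3}$, and put $\theta=\sqrt{-3}$. Let $\Lambda=\mathcal E^5$ with the hermitian form
$$\langle x,y\rangle=\bar x_0y_0-\bar x_1y_1-\dots-\bar x_4y_4 .$$
It induces a symmetric bilinear form $(\cdot,\cdot)$ on $V=\Lambda/\theta\Lambda\cong\mathbb F_3^5$, and $\mathrm O(V)\cong W(E_6)\times\{\pm1\}$. We write $a_0,\dots,a_4\in V$ for the images of the standard basis vectors. The group $\Gamma$ is the kernel of $\operatorname{Aut}\Lambda\to\mathrm O(V)$.

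*Short* and *long roots* are lattice vectors of norm $-1$ and $-2$. Correspondingly, vectors of $V$ of norm $-1$ and $1$ are called short and long. The *biflection* in a root $r$ negates $r$ and fixes $r^\perp$ pointwise. For short $r$ there are also *triflections*, which multiply $r$ by $\omega^{\pm1}$ instead. All of these preserve $\Lambda$. We use the fact that *$\Gamma$ is generated by the triflections* [ACT, Theorem 7.25].

**2.1 Lemma.** *Let $w\in\Lambda$ be $0$, $(0,0,0,0,1)$ or $(1,1,0,0,0)$, with image $\bar w\in V$. The stabilizer of $w$ in $\operatorname{Aut}\Lambda$ maps onto that of $\bar w$ in $\mathrm O(V)$.*

*Proof.* Lift a nonisotropic vector of $V$ using entries $0,\pm1$. The lift is a root unless it is $\pm(1,0,0,0,0)$ or $(0,\pm1,\pm1,\pm1,\pm1)$, and these become roots when the first zero is replaced by $\theta$. Since orthogonal groups are generated by reflections, this settles the first two cases.

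In the third case the stabilizer of $\bar w$ is $\mathbb F_3^3\rtimes\mathrm O(\langle a_2,a_3,a_4\rangle)$. The second factor lifts as before. The first is generated by the products of the reflections in $a_i$ and $a_i+\bar w$, for $i=2,3,4$, and these vectors lift to roots orthogonal to $w$. ∎

**2.2 Definition.** *A **signed cross** is an orthogonal basis of $V$ with one long and four short vectors, taken up to permutations and even numbers of sign changes. Forgetting the signs gives a **cross**.*

The group $\mathrm O(V)$ is transitive on signed crosses. To list them we fix an orthonormal basis $e_1,\dots,e_5$ of $V$, for instance $a_0,\ a_1\pm a_2,\ a_3\pm a_4$, and let $H\subset\mathrm O(V)$ be the group of its signed permutations. In this basis a nonzero vector is isotropic if it has three nonzero coordinates, long if it has one or four, and short if it has two or five. So there are 45 pairs of long vectors. In the same basis put
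$$h_0=(1,1,1,1,0),\quad h_1=(1,1,-1,-1,0),\quad h_2=(1,-1,1,-1,0),\quad h_3=(1,-1,-1,1,0).$$
We will use the signed crosses
$$(i|jk|lm)=\{e_i,\ e_j\pm e_k,\ e_l\pm e_m\},\qquad D_{ijk}=\{h_i,\ h_j\pm h_0,\ h_k\pm e_5\},$$
where the indices are permutations of $1,\dots,5$ and of $1,2,3$ respectively. For example
$$D_{213}=\{h_2,\ -e_1-e_2,\ e_3+e_4,\ h_3\pm e_5\}.$$

**2.3 Lemma.** *A long vector belongs to exactly three crosses, so there are 135 crosses. Short vectors taken from two different ones of these three are neither proportional nor orthogonal. Every cross is $H$-equivalent to $(5|12|34)$ or to $D_{213}$.*

*Proof.* By Witt's theorem we may take the long vector to be $e_5$. The short vectors orthogonal to it are the $\pm e_j\pm e_k$ with $j<k\le4$. Two nonproportional ones are orthogonal exactly when their supports are equal or disjoint. This gives the first two claims.

Every long vector is $H$-equivalent to $e_5$ or $h_2$. The stabilizer in $H$ of either one induces all permutations of the first four coordinates. It therefore carries the cross named in the lemma, which singles out the pairing $12|34$, to three different crosses. ∎

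## 3. The ball quotient

The ball $\mathcal B_4$ consists of the positive lines in $\Lambda\otimes_{\mathcal E}\mathbb C$, with coordinates $z_1,\dots,z_4$ obtained by setting $z_0=1$. A *cusp* is a line spanned by an isotropic lattice vector. Adding the cusps gives $\mathcal B_4^*$. The quotient $X=\mathcal B_4^*/\Gamma$ is a normal projective variety, in which the cusps give finitely many points [BB].

The *mirror* of a root is its orthogonal complement in $\mathcal B_4^*$. The mirrors of a cross are those of the roots whose images in $V$ belong to it, up to sign. A point *lies on* a cross if it lies on one of its mirrors.

**3.1 Lemma.** *For each $z\in\mathcal B_4^*$ there is a hyperplane $U\subset V$ with the following properties.*

a) *$U$ contains the images of all roots orthogonal to $z$.*

b) *If $z$ lies on all three crosses containing a long vector $v$, then $v\in U$.*

*If $z$ is a cusp, one can take $U=\alpha^\perp$ with $\alpha$ isotropic.*

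*Proof.* Let $z\in\mathcal B_4$. Then $\Lambda\cap z^\perp$ has rank at most 4, so its image lies in a hyperplane $U$. Since $z^\perp$ is negative definite, nonproportional short roots $r,r'\in z^\perp$ satisfy $|\langle r,r'\rangle|<1$, and hence are orthogonal. If $v\notin U$, then $z$ can lie on a cross containing $v$ only through a short mirror. By Lemma 2.3 this happens for at most one of the three crosses.

For a cusp, let $\alpha$ be the image of a primitive vector representing it, and put $U=\alpha^\perp$. If $v\notin U$, choose orthonormal coordinates with $v=e_5$ and $\alpha=e_1+e_3\pm e_5$. Then no vector of $(5|12|34)$ lies in $U$, so $z$ does not lie on this cross. ∎

**3.2 Theorem.** *Let $o\in\mathcal B_4$ be the point $z_1=\dots=z_4=0$.*

a) *Every point of $\mathcal B_4^*$ misses some cross.*

b) *For $i=1,\dots,4$ there is a cross $K_i$ whose only mirror through $o$ is $z_i=0$.*

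c) *A point of $\mathcal B_4^*$ that lies on all the crosses through $o$ is $\Gamma$-equivalent to $o$.*

*Proof.* Part a) follows from Lemma 3.1, since the long vectors span $V$. For b) take
$$K_1=\{a_0+a_2+a_3+a_4,\ \ a_1,\ \ a_0-a_2-a_3,\ \ a_0-a_2-a_4,\ \ a_0-a_3-a_4\},$$
and permute the indices to get the others. The only vector of $K_i$ in $a_0^\perp$ is $a_i$, which gives the claim.

Let $z$ be as in c). The long vectors $a_i\pm a_j$, $1\le i<j\le4$, come from roots orthogonal to $o$, so they lie in the hyperplane $U$ of $z$. Hence $U=a_0^\perp$, and $z$ is not a cusp. Since $z$ lies on $K_i$, it is orthogonal to a short root $r_i$ with image $a_i$. As in the previous proof, $r_1,\dots,r_4$ are pairwise orthogonal. They span a unimodular sublattice, whose complement is generated by a vector $r_0$ of norm 1 representing $z$. After a change of sign, $r_0$ has image $a_0$. The isometry taking the standard basis to $r_0,\dots,r_4$ then lies in $\Gamma$ and takes $o$ to $z$. ∎

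## 4. Automorphic forms on the ball

We write $[\Gamma,k]$ for the space of $\Gamma$-invariant holomorphic functions on the cone of positive vectors that are homogeneous of degree $-k$. The group $\mathrm O(V)$ acts on it by $gF=F\circ g^{-1}$.

We use the following standard facts [BB], [Sh]. Forms of weight 0 are constant. A form has a value at each nonzero isotropic $w\in\Lambda$, namely
$$F(w)=\lim_{\operatorname{Im}\tau\to\infty}F(\tau w+iw')\qquad\text{for any }w'\text{ with }\langle w,w'\rangle=1 .$$
The zero set in $X$ of a nonzero form has pure codimension one. Forms of a fixed positive weight without common zeros define a finite morphism from $X$ to projective space.

The next theorem is proved in section 5.

**4.1 Theorem.** *For each cross there is a form $F\in[\Gamma,3]$ whose divisor in $\mathcal B_4$ consists of the long mirrors of the cross with multiplicity 1 and its short mirrors with multiplicity 3.*

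The map $\mathcal B_4\to X$ ramifies to order 3 along the short mirrors, so in $X$ all these multiplicities become 1.

Such an $F$ vanishes at a cusp $w$ exactly when $w$ lies on the cross. Indeed, if $w$ is orthogonal to a root of the cross, we can take $w'$ orthogonal to that root too. Conversely, let $r$ be a root with $\langle r,w\rangle\neq0$. The projection of $w$ to $r^\perp$ has norm at least $1/2$, so $|\langle w,z\rangle|^2\ge\langle z,z\rangle/2$ for all positive $z\in r^\perp$. Thus if $w$ misses the cross, $F$ has no zeros in the horoball $|\langle w,z\rangle|^2<\langle z,z\rangle/2$. An isolated zero in $X$ is impossible, so $F(w)\ne0$.

Let $W$ be the span of the forms of Theorem 4.1. By Theorem 3.2 a), they have no common zero in $X$.

**4.2 Lemma.** *The form of a cross changes sign under the five reflections in the vectors of the cross, and its multiples are the only elements of $[\Gamma,3]$ that do so. One can attach such a form $F_C$ to each signed cross $C$ so that $gF_C=F_{gC}$ for all $g\in\mathrm O(V)$. The representation $W$ is irreducible.*

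*Proof.* If $g$ preserves the cross, then $gF/F$ is constant. For a biflection the constant is $(-1)^n$, where $n$ is the order of $F$ along the mirror. So it is $-1$ for the five reflections, and $+1$ for the reflections that exchange two short vectors of the cross. These reflections generate the stabilizer of the cross. Hence $F$ is fixed by the stabilizer of a signed cross, and its translates define the $F_C$.

Suppose $G\in[\Gamma,3]$ changes sign under the five reflections. Then it vanishes on all mirrors of the cross. Invariance under triflections makes its order along a short mirror divisible by 3. So $G/F$ is holomorphic of weight 0, hence constant.

If $W=W'\oplus W''$ as a representation, it follows that both components of $F$ are multiples of $F$. So $F$ lies in one summand, and this summand is $W$. ∎

The forms of [AF] are nonzero and obey the same sign rule, so they are the $F_C$ up to a common factor.

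For a signed cross $C$ define a function on the nonzero isotropic vectors of $V$ by
$$\varphi_C(\alpha)=\prod_{a\in C}(\alpha,a),$$
where the value is read as one of the integers $0,\pm1$.

**4.3 Proposition.** *There is an injective linear map on $W$ that takes each $F_C$ to $\varphi_C$.*

*Proof.* Let $w=(1,1,0,0,0)\in\Lambda$. Send $F\in W$ to the function $g\bar w\mapsto F(gw)$, where $g\in\operatorname{Aut}\Lambda$. By Lemma 2.1 and Witt's theorem this is a well-defined function on all nonzero isotropic vectors. The map is equivariant. It is nonzero because $w$ is not a common zero of $W$, so it is injective by irreducibility.

The image of $F_C$ changes sign under the five reflections of $C$. It is therefore supported on the 32 vectors $\sum_{a\in C}\pm a$ and is a multiple of $\varphi_C$. By equivariance the factor is independent of $C$. ∎

**4.4 Theorem.** *The following relations hold:*
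$$F_{i|jk|lm}=F_{i|lm|jk}=-F_{i|kj|lm},\qquad F_{i|jk|lm}-F_{i|jl|km}+F_{i|jm|kl}=0,\tag{4.1}$$
$$2F_{D_{213}}=F_{1|25|34}+F_{2|15|34}+F_{3|45|12}+F_{4|35|12}.\tag{4.2}$$
*The space $W$ is spanned by the $F_{i|jk|lm}$, subject only to (4.1). It is an irreducible representation of $W(E_6)$ of dimension 10.*

*Proof.* It suffices to check the relations for the $\varphi_C$. Write $\alpha=\sum\alpha_ie_i$ with integers $\alpha_i\in\{0,\pm1\}$. Then
$$\varphi_{i|jk|lm}(\alpha)=\alpha_i(\alpha_j^2-\alpha_k^2)(\alpha_l^2-\alpha_m^2),$$
which gives (4.1).

Both sides of (4.2) change sign under $-1$ and under the reflections in $e_1+e_2$ and $e_3+e_4$. Both are fixed by the reflection in $e_5$ and by the permutation $(13)(24)$. So we need only compare them at $(1,1,1,0,0)$, $(1,0,1,0,1)$ and $(1,0,-1,0,1)$. There both take the values $2$, $-2$ and $0$.

The forms with first index $i$ span a plane, which is negated by the reflection in $e_i$ and fixed by the reflections in the other $e_j$. So the sum of the five planes is direct. It is $H$-stable, and by (4.2) and Lemma 2.3 it contains every $F_C$. Finally, $-1$ acts as a scalar, so $W$ stays irreducible under $W(E_6)$. ∎

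**4.5 Lemma.** *For an orthonormal basis $(b_1,b_2,b_3,c_1,c_2)$ of $V$ put*
$$C_i=\{b_i,\ b_{i+1}\pm c_1,\ b_{i-1}\pm c_2\},\qquad C_i'=\{b_i,\ b_{i+1}\pm c_2,\ b_{i-1}\pm c_1\},$$
*with indices modulo 3. Then*
$$F_{C_1}F_{C_2}F_{C_3}=F_{C_1'}F_{C_2'}F_{C_3'}.\tag{4.3}$$

*Proof.* Each side involves every $b_i$ and every $b_i\pm c_j$ once, so the divisors agree and the quotient is constant. All six functions $\varphi$ equal 1 at $b_1+b_2+b_3$. Hence the six forms have the same nonzero value at a corresponding isotropic lattice vector, and the constant is 1. ∎

Up to sign, the cubic equation (4.3) depends only on the set $\{\pm b_1,\pm b_2,\pm b_3\}$. There are $45\cdot12\cdot3/3!=270$ such sets, and $W(E_6)$ permutes them transitively. These are the 270 cubics.

## 5. A Borcherds product (and proof of Theorem 4.1)

Let $M$ be $\Lambda$ regarded as a $\mathbb Z$-lattice with the form $2\operatorname{Re}\langle x,y\rangle$. It is even of signature $(2,8)$. Its dual is $\theta^{-1}\Lambda$, so its discriminant group is $V$. The Weil representation $\varrho$ of $\mathrm{SL}(2,\mathbb Z)$ on $\mathbb C[V]$ factors through $\mathrm{SL}(2,\mathbb F_3)$. On the usual generators it is given by
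$$(\varrho(T)f)_\alpha=\omega^{(\alpha,\alpha)}f_\alpha,\qquad(\varrho(S)f)_\alpha=i^3\,3^{-5/2}\sum_{\gamma\in V}\omega^{(\alpha,\gamma)}f_\gamma .$$
For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put $(f|g)(\tau)=(c\tau+d)^3\varrho(g)^{-1}f(g\tau)$, and let $q=e^{2\pi i\tau}$. Let $\tilde{\mathcal H}$ be one of the two components of the set of $\zeta\in M\otimes_{\mathbb Z}\mathbb C$ with $(\zeta,\zeta)=0$ and $(\zeta,\bar\zeta)>0$. For this lattice, [Bo1, Theorem 13.3] reads as follows.

**5.1 Theorem (Borcherds).** *Let $f$ be a holomorphic $\mathbb C[V]$-valued function on the upper half plane, meromorphic at $\infty$, with $f|g=f$ for all $g\in\mathrm{SL}(2,\mathbb Z)$. Write $f_\alpha=\sum c_\alpha(m)q^m$ and suppose $c_\alpha(m)\in\mathbb Z$ for $m\le0$. Then there is a meromorphic function $\Psi$ on $\tilde{\mathcal H}$, homogeneous of degree $-c_0(0)/2$, which transforms by a character under the isometries of $M$ preserving $f$ and $\tilde{\mathcal H}$. Its divisor is*
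$$\sum c_{\bar r}\bigl(\langle r,r\rangle/3\bigr)\,r^\perp,$$
*summed over the pairs $\pm r\in\Lambda$ of negative norm.*

We build $f$ from the theta series of the hexagonal lattice,
$$\vartheta_0=\sum_{n\in\mathcal E}q^{|n|^2}=1+O(q),\qquad\vartheta_1=\sum_{n\in\mathcal E+1/\theta}q^{|n|^2}=3q^{1/3}(1+O(q)).$$
These are modular forms of weight 1 for the principal congruence subgroup of level 3. The substitution $T$ fixes $\vartheta_0$ and multiplies $\vartheta_1$ by $\omega$, and Poisson summation gives
$$(\vartheta_0,\vartheta_1)(-1/\tau)=\frac{\tau}{i\sqrt3}\,(\vartheta_0+2\vartheta_1,\ \vartheta_0-\vartheta_1)(\tau).$$
Hence $N=\vartheta_1(\vartheta_0^3-\vartheta_1^3)$ satisfies $N(-1/\tau)=\tau^4N(\tau)$. So $N^3$ is a nonzero cusp form of weight 12 and level 1, and $N$ has no zeros in the upper half plane.

For $\alpha=\sum\alpha_ia_i\in V$ let $k$ be the number of nonzero entries among $\alpha_1,\dots,\alpha_4$. Define binary quintics $P_\alpha(x,y)$ by the following table.

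| | $k=0$ | $k=1$ | $k=2$ | $k=3$ | $k=4$ |
|---|---|---|---|---|---|
| $\alpha_0=0$ | $2x^3y^2$ | $x^4y+xy^4$ | $2x^2y^3$ | $x^3y^2+y^5$ | $2xy^4$ |
| $\alpha_0\neq0$ | $x^5-2x^2y^3$ | $-y^5$ | $-xy^4$ | $-x^2y^3$ | $-x^3y^2$ |

**5.2 Proposition.** *The function $f$ with components $f_\alpha=9P_\alpha(\vartheta_0,\vartheta_1)/N^2$ satisfies the hypotheses of Theorem 5.1, with $c_0(0)=18$. Its only terms with negative exponent are $q^{-2/3}$ for $\alpha=\pm a_0$, and $3q^{-1/3}$ for $\alpha=\pm a_1,\dots,\pm a_4$.*

*Proof.* The monomials $x^5$, $x^4y$ and $x^3y^2$ contribute $q^{-2/3}$, $3q^{-1/3}$ and $9$, each times $1+O(q)$. The other monomials contribute only positive powers of $q$. This gives the claims about the coefficients.

All exponents of $y$ in $P_\alpha$ are congruent to $(\alpha,\alpha)+2$ modulo 3, so $f|T=f$. Also $f$ is fixed by $-1$ and by the principal congruence subgroup. It remains to show that $h=f|S-f$ vanishes.

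Up to a constant, the components of $\varrho(S)h$ are $N^{-2}$ times the values at $(\vartheta_0,\vartheta_1)$ of
$$P_\alpha(x+2y,\,x-y)-\sum_\gamma\omega^{(\alpha,\gamma)}P_\gamma(x,y).\tag{5.1}$$
Put $\nu=2$ in the first row of the table and $\nu=-1$ in the second. Modulo $y^2$ only the terms $\gamma=\pm a_i$ contribute to the sum, and they give $\nu x^5+(8-3k)x^4y$. The first term of (5.1) is congruent to
$$P_\alpha(1,1)\,x^5+\bigl(3\,\partial_xP_\alpha(1,1)-5P_\alpha(1,1)\bigr)x^4y .$$
The table shows that $P_\alpha(1,1)=\nu$, and that $\partial_xP_\alpha(1,1)$ is $6-k$ in the first row and $1-k$ in the second. So (5.1) is divisible by $y^2$, and $h$ is bounded at $\infty$.

Every $g\in\mathrm{SL}(2,\mathbb F_3)$ has the form $\pm T^m$ or $\pm T^mST^n$. Thus $f|g-f$ is $0$ or $h|T^n$, and is bounded at $\infty$. Then $h|g=f|Sg-f|g$ is bounded at $\infty$ for every $g$. The components of $h$ are therefore holomorphic modular forms of weight $-3$, so $h=0$. ∎

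*Proof of Theorem 4.1.* By Lemma 2.1 it suffices to treat the cross $\{a_0,\dots,a_4\}$. Define a $\mathbb C$-linear map $\iota:\Lambda\otimes_{\mathcal E}\mathbb C\to M\otimes_{\mathbb Z}\mathbb C$ by $(r,\iota z)=\langle r,z\rangle$ for all $r\in M$. It commutes with $\operatorname{Aut}\Lambda$ and satisfies $(\iota z,\iota z)=0$ and $(\iota z,\overline{\iota z})=\langle z,z\rangle$. So it takes the positive vectors into one component, which we choose as $\tilde{\mathcal H}$.

Let $\Psi$ be the product attached to the function of Proposition 5.2. Then $\Psi\circ\iota$ is holomorphic and homogeneous of degree $-9$. A mirror comes from three pairs of roots $\pm r,\pm\omega r,\pm\omega^2r$. Hence $\Psi\circ\iota$ vanishes to order 3 along the long mirrors of the cross, to order 9 along its short mirrors, and nowhere else. Since the ball is simply connected, there is a holomorphic cube root $F$, homogeneous of degree $-3$. It has the required divisor and transforms under $\Gamma$ by a character.

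A triflection with eigenvalue $\omega$ multiplies $F$ by $\omega^{\pm n}$, where $n$ is the order of $F$ along its mirror. Here $n$ is 0 or 3. Since the triflections generate $\Gamma$, the character is trivial. ∎

## 6. The projective model

Let $P^9$ be the space of lines in the dual $W^*$. Evaluation of forms gives a finite $W(E_6)$-equivariant morphism $\beta:X\to P^9$.

**6.1 Theorem.** *The map $\beta$ is a closed embedding. Its image is the intersection of the 270 cubic hypersurfaces (4.3).*

By Theorem 4.4, a point $x\in W^*$ is a family of numbers $x_{i|jk|lm}$ satisfying the linear relations (4.1). The coordinates with first index $i$ form the *$i$-th block*, which varies in a plane. For $p_1,\dots,p_5\in\mathbb C^2$ and $t\in\mathbb C^5$ write $[jk]=\det(p_j,p_k)$, and define $x(p,t)\in W^*$ by
$$x(p,t)_{i|jk|lm}=t_i\,[jk]\,[lm].$$
The group $H$ acts on these points by permuting the indices and changing the signs of the $t_i$.

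Let $Z\subset W^*$ be the zero set of the 270 cubics. Let $Y\subset W^*$ be the closure of the set of those $x(p,t)$ for which some quadratic form $Q$ satisfies
$$t_i^2=Q(p_i),\qquad i=1,\dots,5.\tag{6.1}$$
We will deduce the theorem from two propositions.

**6.2 Proposition.** *The cone $Y$ is irreducible and normal, of dimension at most 5.*

**6.3 Proposition.** *$Z\subset Y$.*

*Proof of Theorem 6.1.* By Lemma 4.5 and Proposition 6.3 we have $\beta(X)\subset P(Z)\subset P(Y)$. The first of these varieties has dimension 4, and the last is irreducible of dimension at most 4. So all three coincide, and $\beta(X)$ is normal.

Let $\bar o$ be the image of $o$ in $X$. By Theorem 3.2 c), it is the only point over $\beta(\bar o)$. The stabilizer of $o$ in $\Gamma$ consists of the diagonal matrices of cube roots of unity, so $z_1^3,\dots,z_4^3$ are local coordinates at $\bar o$. Choose $F\in W$ with $F(o)\neq0$. By Theorem 3.2 b), $F_{K_i}/F$ is $z_i^3$ times a unit near $\bar o$.

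Thus the fibre of the finite map $\beta$ over $\beta(\bar o)$ is a single reduced point. By Nakayama's lemma, $X\to\beta(X)$ is an isomorphism over a neighbourhood of this point. A finite birational morphism onto a normal variety is an isomorphism. ∎

### A ring of invariants

*Proof of Proposition 6.2.* Start with the polynomial ring in the coordinates of the $p_i$ and the coefficients of $Q$. Let $A$ be obtained from it by adjoining $t_1,\dots,t_5$ subject to (6.1). We have adjoined square roots of five nonassociate primes to a factorial ring, so $A$ is a normal domain.

The ring $A$ has six gradings: the degree in each pair $(p_i,t_i)$, and the degree in $t$ with $Q$ counted twice. Let $R$ be the span of the $\mathrm{SL}_2$-invariants of multidegree $(d,\dots,d)$, for $d\ge0$. This is the ring of invariants of the product of $\mathrm{SL}_2$ and a torus, so it is a normal domain. We will show that it is generated by the $t_i[jk][lm]$. Then $Y=\operatorname{Spec}R$ is irreducible and normal. Moreover, a general point of $P(Y)$ is determined, up to finitely many choices, by the five points $p_i\in P^1$ and the two roots of $Q$, modulo $\mathrm{PGL}_2$. So $\dim P(Y)\le7-3=4$.

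By classical invariant theory [GY], $A^{\mathrm{SL}_2}$ is generated by the $t_i$, the brackets $[ij]$, the polarizations $Q_{ij}=Q(p_i,p_j)$ and the determinant $\delta$ of $Q$. A monomial of multidegree $(d,\dots,d)$ with $e$ factors $\delta$ has $2d+2e$ brackets. So $\delta$ can be eliminated by means of
$$\delta\,[ij][kl]=Q_{ik}Q_{jl}-Q_{il}Q_{jk}.$$
In a monomial without $\delta$, let $n_i$ count the occurrences of the index $i$ in the factors $t$ and $Q$. Then $\sum n_i=d$. We view the brackets as the $2d$ edges of a graph on $\{1,\dots,5\}$, in which vertex $i$ has degree $d-n_i$. Call a product $\mu_i=[jk][lm]$ a *matching omitting $i$*.

We claim that any such product of brackets is a linear combination of products of $d$ matchings, of which $n_i$ omit $i$. Suppose, say, that $n_5>0$. By induction on $d$ it is enough to split off a matching omitting 5. There are $d+n_5>d$ edges avoiding vertex 5, so they do not all pass through one vertex. If two of them are disjoint we are done. Otherwise they form a triangle with all three sides present, say on $1,2,3$. Vertex 4 has degree $d-n_4\ge n_5>0$, so $[45]$ occurs. Now substitute
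$$[12][45]=[14][25]-[15][24].$$
The first resulting term contains $[14][23]$ and the second contains $[13][24]$. This proves the claim.

It follows that $R$ is generated by the $t_i\mu_i$ and the $Q_{ij}\mu_i\mu_j$, and that monomials of $R$ in the $t_i$ and the brackets alone are polynomials in the $t_i\mu_i$. Since $Q_{ii}=t_i^2$, it remains to remove $Q$ from $Q_{ij}\mu_i\mu_j$ for $i\ne j$.

The graph of $\mu_i\mu_j$ contains a path from $j$ to $i$ whose edges alternate between the two matchings, beginning in $\mu_i$ and ending in $\mu_j$. The edge $ij$ closes it to a cycle of odd length. Put $\sigma_{ab}=Q_{ab}/[ab]$. Pairing the identity $[bc]p_a+[ca]p_b+[ab]p_c=0$ with $p_b$ gives
$$\sigma_{ab}+\sigma_{bc}=\frac{t_b^2\,[ac]}{[ab][bc]} .$$
Take the alternating sum of these equations over the consecutive vertices $a,b,c$ of the cycle. Since the cycle is odd, the left sides add up to $2\sigma_{ij}$. Multiplying by $[ij]\mu_i\mu_j$ clears all denominators and expresses $2Q_{ij}\mu_i\mu_j$ in the $t_b$ and the brackets. ∎

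### Solving the cubic equations

**6.4 Lemma.** *Every nonzero $x\in Z$ has the form $x(p,t)$, where the $p_i$ are nonzero and no three are proportional.*

*Proof.* We may assume that block 5 is nonzero. For $\{i,j,k,l\}=\{1,2,3,4\}$, the cubic of the basis $(e_i,e_j,e_5,e_k,e_l)$ is
$$x_{i|jk|5l}\;x_{j|il|5k}\;x_{5|ik|jl}=x_{i|jl|5k}\;x_{j|ik|5l}\;x_{5|il|jk}.\tag{6.2}$$

We begin with an observation. Suppose $p_1,\dots,p_4$ are chosen so that block 5 is given by $x_{5|ij|kl}=[ij][kl]$, which is always possible. If $p_j,p_k,p_l$ are pairwise independent, there is a unique $y_i\in\mathbb C^2$ such that block $i$ is given by $x_{i|jk|5l}=[jk]\det(y_i,p_l)$. If both $y_i$ and $y_j$ are defined, then (6.2) reduces to $\det(y_i,y_j)[kl]=0$, so they are proportional.

If no coordinate of block 5 vanishes, then $p_1,\dots,p_4$ are pairwise independent. So $y_i=t_ip_5$ for $i\le4$ and some $p_5\ne0$, and we are done with $t_5=1$.

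Otherwise we may assume $x_{5|12|34}=0$. Then $x_{5|13|24}=x_{5|14|23}\ne0$. Put
$$\xi_1=x_{1|25|34},\quad\xi_2=x_{2|15|34},\quad\xi_3=x_{3|45|12},\quad\xi_4=x_{4|35|12}.$$
By (6.2), $\xi_i\xi_j=0$ for $i\in\{1,2\}$ and $j\in\{3,4\}$. By symmetry we may assume $\xi_3=\xi_4=0$. We now use two facts: a block with a prescribed vanishing coordinate is unique up to a scalar, and four vectors with no three proportional give a nonzero block.

If $\xi_1=\xi_2=0$, take $p_1=p_2$, $p_3=p_4$ and $p_5$ to be three pairwise independent vectors. Suitable $t_i$ then give all five blocks.

If not, represent block 5 with $t_5=1$ and $p_1=p_2$, where $p_2,p_3,p_4$ are pairwise independent. The observation gives $y_1=t_1p_5$ and $y_2=t_2p_5$. Since $\xi_1=t_1[25][34]$ and $\xi_2=t_2[15][34]$ do not both vanish, $p_5$ is independent of $p_1$. So no three of the $p_i$ are proportional, and suitable $t_3,t_4$ give the remaining two blocks. ∎

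For an index $m$, let $a<b<c<d$ be the other four indices and put
$$\Delta_m=t_a^2[bc][bd][cd]-t_b^2[ac][ad][cd]+t_c^2[ab][ad][bd]-t_d^2[ab][ac][bc].$$
Suppose three of $p_a,p_b,p_c,p_d$ are pairwise independent, and $Q$ is the quadratic form with $Q(p_i)=t_i^2$ at those three. By Lagrange interpolation, $\Delta_m=0$ says that the same equation holds at the fourth.

**6.5 Lemma.** *If $x(p,t)\in Z$ and $\{m,n,b,c,d\}=\{1,\dots,5\}$, then $t_n[mb][mc][md]\,\Delta_m=0$.*

*Proof.* Let $G$ be the value at $x(p,t)$ of the cubic attached to the basis $(h_1,h_2,h_3,h_0,e_5)$, that is, of
$$F_{D_{123}}F_{D_{231}}F_{D_{312}}-F_{D_{132}}F_{D_{213}}F_{D_{321}}.$$
We claim that for arbitrary $p$ and $t$,
$$4G=\bigl(t_1[25][35][45]+t_2[15][35][45]+t_3[15][25][45]+t_4[15][25][35]\bigr)\Delta_5.\tag{6.3}$$
Both sides are $\mathrm{SL}_2$-invariant and cubic in each pair $(p_i,t_i)$. So we may take $p_5=(-1,0)$ and $p_j=(u_j,1)$ for $j\le4$. Then $[j5]=1$ and $[jk]=u_j-u_k$.

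Regard the $h_i$ as vectors in $\mathbb Z^4$, and put $s_i=h_i\cdot(t_1,\dots,t_4)$ and $r_i=h_i\cdot(u_1,\dots,u_4)$. By (4.2), the value of $4F_{D_{213}}$ is
$$2(t_1+t_2)(u_3-u_4)+2(t_3+t_4)(u_1-u_2)=s_0r_2-s_1r_3 .$$
Permutations of $e_2,e_3,e_4$ fix $h_0$ and permute $h_1,h_2,h_3$. So the value of $4F_{D_{ijk}}$ is $s_0r_i-s_jr_k$. Multiplying out gives
$$64\,G=s_0\sum r_i(r_k^2-r_j^2)(s_0s_i+s_js_k),$$
summed over the cyclic permutations $(i,j,k)$ of $(1,2,3)$.

Now $s_0s_i+s_js_k=2h_i\cdot(t_1^2,\dots,t_4^2)$. So the sum is linear in the $t_j^2$, and the coefficient of $t_1^2$ is
$$-2(r_1-r_2)(r_2-r_3)(r_3-r_1)=16\,[23][24][34].$$
Both the sum and $\Delta_5$ are invariant under the double transpositions of $1,2,3,4$. Hence the sum equals $16\Delta_5$, which proves (6.3).

Since $Z$ is $H$-stable, the right side of (6.3) vanishes for all choices of signs of the $t_i$ when $x(p,t)\in Z$. So each of its four terms vanishes. This is the case $m=5$, and the others follow by permuting the indices. ∎

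*Proof of Proposition 6.3.* Write a nonzero $x\in Z$ as in Lemma 6.4.

Suppose first that two vectors, say $p_1$ and $p_2$, are proportional and that $t_1=t_2=0$. Then blocks 1 and 2 vanish, and $x_{i|12|jk}=0$ for $\{i,j,k\}=\{3,4,5\}$. So $x$ is determined by the three numbers $\lambda_i=x_{i|1j|2k}$. The same point arises from the new choice
$$p_1=p_2=(1,0),\quad t_1=t_2=0,\qquad p_i=(\lambda_i^2,1),\quad t_i=\lambda_i\quad(i=3,4,5).$$
This satisfies (6.1) with $Q$ the product of the two coordinates, so $x\in Y$.

In all other cases we can renumber so that the only pairs that may be proportional are $p_1,p_2$ and $p_3,p_4$, so that $t_2\ne0$, and so that $t_4\ne0$ if $p_3,p_4$ are proportional. Lemma 6.5 with $(m,n)=(1,2)$ gives $\Delta_1=0$. It also gives $\Delta_3=0$: use $(m,n)=(3,4)$ if $p_3,p_4$ are proportional, and $(3,2)$ if not.

The vectors $p_2,p_4,p_5$ are pairwise independent, so some $Q$ satisfies (6.1) for $i=2,4,5$. The equations $\Delta_1=0$ and $\Delta_3=0$ give (6.1) for $i=3$ and $i=1$. Thus $x\in Y$. ∎

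This completes the proof of Theorem 6.1. The following result of [Fr] comes with it.

**6.6 Corollary.** *The ring $\bigoplus_k[\Gamma,k]$ is generated by $W$.*

*Proof.* Only weights divisible by 3 occur, since the scalar $\omega$ lies in $\Gamma$. The subring generated by $W$ is the coordinate ring $R$ of $Y$. The full ring is integral over $R$ because $W$ has no common zeros. It has the same field of fractions because $\beta$ is birational onto its image. Since $R$ is normal, the two rings are equal. ∎

## 7. Cross-ratios

Here we use two more facts from [ACT]. The complement of the short mirrors in $\mathcal B_4/\Gamma$ is the moduli space of smooth marked cubic surfaces, compatibly with the actions of $W(E_6)\cong\mathrm O(V)/\{\pm1\}$. Also, $\operatorname{Aut}\Lambda$ is transitive on short roots. With Lemma 2.1, this shows that each pair of short vectors of $V$ gives one irreducible divisor in $X$.

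The group $H/\{\pm1\}$ has index 27 in $W(E_6)$. There is only one conjugacy class of such subgroups [C], so it is the stabilizer of one of the 27 lines. It permutes the five tritangent planes through this line transitively. Its normal subgroup of sign changes is a 2-group and so fixes each plane. We can therefore number the planes $\pi_1,\dots,\pi_5$ so that $H$ permutes them as it permutes the $\pm e_i$. Regard them as points of their pencil. Cayley's cross-ratios are the $W(E_6)$-translates of
$$\rho=\frac{(\pi_1-\pi_2)(\pi_3-\pi_4)}{(\pi_1-\pi_3)(\pi_2-\pi_4)} .$$

**7.1 Theorem.** *We have $\rho=F_{5|12|34}/F_{5|13|24}$. Thus Cayley's cross-ratios are the translates of this quotient.*

*Proof.* Call the quotient $\kappa$. On a smooth surface the five planes are distinct, so the divisor of $\rho$ is supported on the short mirrors. Since $\rho$ is invariant under sign changes, its order along the divisor of a short vector depends only on the support of that vector.

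The transpositions $(23)$ and $(14)$ invert $\rho$. So the order is zero for every support fixed by one of them. The remaining supports are $\{1,2\}$ and $\{3,4\}$, with some order $m$, and $\{1,3\}$ and $\{2,4\}$, with order $-m$. By Theorem 4.1, $\rho=c\,\kappa^m$ for a constant $c$.

The transposition $(23)$ inverts $\kappa$ as well, so $c^2=1$. The transposition $(24)$ takes $\rho$ to $1-\rho$ and, by (4.1), takes $\kappa$ to $1-\kappa$. Hence
$$c\,\bigl(\kappa^m+(1-\kappa)^m\bigr)=1 .$$
Since $\kappa$ is not constant and $c=\pm1$, this forces $m=1$ and $c=1$. ∎

## Literature

[ACT] Allcock, D., Carlson, J., and Toledo, D.: *The complex hyperbolic geometry of the moduli space of cubic surfaces,* J. Algebraic Geom. **11**, 659–724 (2002); arXiv:math/0007048

[AF] Allcock, D., and Freitag, E.: *Cubic surfaces and Borcherds products,* Comment. Math. Helv. **77**, 270–296 (2002); arXiv:math/0002066

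[BB] Baily, W. L., and Borel, A.: *Compactification of arithmetic quotients of bounded symmetric domains,* Ann. of Math. **84**, 442–528 (1966)

[Bo1] Borcherds, R.: *Automorphic forms with singularities on Grassmannians,* Invent. Math. **132**, 491–562 (1998)

[Bo2] Borcherds, R.: *An automorphic form related to cubic surfaces,* arXiv:math/0002079

[C] Conway, J. H., et al.: *Atlas of Finite Groups,* Oxford University Press (1985)

[CGL] Colombo, E., van Geemen, B., and Looijenga, E.: *Del Pezzo moduli via root systems,* arXiv:math/0702442

[Co] Coble, A. B.: *Point sets and allied Cremona groups III,* Trans. Amer. Math. Soc. **18**, 331–372 (1917)

[DGK] Dolgachev, I., van Geemen, B., and Kondō, S.: *A complex ball uniformization of the moduli space of cubic surfaces via periods of K3 surfaces,* J. Reine Angew. Math. **588**, 99–148 (2005)

[Fr] Freitag, E.: *A graded algebra related to cubic surfaces,* Kyushu J. Math. **56**, 299–312 (2002)

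[FS] Freitag, E., and Salvati Manni, R.: *A three dimensional ball quotient,* arXiv:1201.0131

[vG] van Geemen, B.: *A linear system on Naruki's moduli space of marked cubic surfaces,* arXiv:math/0101161

[GY] Grace, J. H., and Young, A.: *The Algebra of Invariants,* Cambridge University Press (1903)

[HMSV] Howard, B., Millson, J., Snowden, A., and Vakil, R.: *The equations for the moduli space of n points on the line,* Duke Math. J. **146**, 175–226 (2009)

[Ke] Kempe, A. B.: *On regular difference terms,* Proc. London Math. Soc. **25** (1894)

[MT] Matsumoto, K., and Terasoma, T.: *Theta constants associated to cubic threefolds,* arXiv:math/0008024

[Na] Naruki, I.: *Cross ratio variety as a moduli space of cubic surfaces,* Proc. London Math. Soc. (3) **45**, 1–30 (1982)

[Sh] Shimura, G.: *The arithmetic of automorphic forms with respect to a unitary group,* Ann. of Math. **107** (1978)

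[Yo] Yoshida, M.: *A $W(E_6)$-equivariant projective embedding of the moduli space of cubic surfaces,* arXiv:math/0002102
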